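\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}

\begin{document}
\title[The completion theorem for equivariant $K$-theory]
{A short proof of the completion theorem for equivariant $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Krishna's completion theorem for the equivariant
algebraic $K$-theory of a smooth projective scheme under a connected split
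reductive group. The proof works integrally, in all degrees and over every
field. It uses neither fixed points nor derived completion. Its main step
extends $K$-theory classes by means of the closure of the graph of a quotient
map. The argument also covers smooth filtrable schemes and smooth proper
schemes.
\end{abstract}

\maketitle

\section{Introduction}\label{section:Intro}
A space with a group action has two natural $K$-theories: that of its
equivariant vector bundles and that of its Borel construction. A completion
theorem recovers the second from the first. The purpose of this paper is to
derive the completion theorem in algebraic $K$-theory directly from the basic
properties of Thomason's equivariant theory.

\subsection{The topological theorem}
Let $G$ be a compact Lie group, $R(G)$ its representation ring and $I_G$ the
ideal of virtual representations of rank zero. Let $X$ be a compact $G$-space
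whose equivariant $K$-theory is finitely generated over $R(G)$. Atiyah and
Segal \cite{AS} identified the $K$-theory of the Borel space $X_G$ with the
$I_G$-adic completion of $K^G_*(X)$. They did so by comparing two inverse
systems before passing to the limit, and we shall do the same.

\subsection{The algebraic theorem and its known proofs}
Let now $G$ be a linear algebraic group over a field $k$ acting on a smooth
quasi-projective scheme $X$. The Borel space $X_G$ is the colimit, in the
category of motivic spaces \cite{MV}, of the schemes $X \times^G U_n$. Here
$(U_n)$ is a \emph{gadget}, a suitable sequence of open subsets of
representations on which $G$ acts freely (Definition~\ref{defn:Gadget}).

For $G$ connected and split reductive, Krishna \cite{Krishna} proved the
completion theorem for all smooth projective $X$. The case of a point was
obtained independently by Knizel and Neshitov \cite{KN}. After passing to a
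maximal torus, Krishna applies the theorem of Bia{\l}ynicki-Birula \cite{BB}
and Hesselink \cite{Hesselink} to filter $X$ by vector bundles over the
components of the fixed locus. He splits the resulting localization sequences,
checks that the splittings are compatible along the Borel construction, and
computes both sides for a trivial action.

Tabuada and Van den Bergh \cite{TV} gave a second proof for linearly reductive
groups. It combines the same filtration with noncommutative motives and applies
to many other invariants. Carlsson and Joshua \cite{CJ} and Krishna and Nath
\cite{KrN} proved much more general theorems about derived completions of
spectra. Krishna's theorem follows from these after a further comparison of
derived and classical completion, for which \cite{KrN} again appeals to the
filtration.

\subsection{The main results}
We prove the following statement, which comprises \cite[Theorem~1.2]{Krishna}
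and its more precise form in \cite[\S~8]{Krishna}. Filtrable schemes are
recalled in \S~\ref{subsection:Note}. They play no role in our proof of the
projective case.

\begin{thm}[Krishna]\label{thm:Main}
Let $k$ be any field and let $G$ be a connected reductive $k$-group with a
split maximal torus $T$. Let $X$ be a smooth quasi-projective $G$-scheme which
is projective or $T$-filtrable. For every gadget $(U_n)$ for $G$ and every
$p \ge 0$, pull-back induces isomorphisms
\[
\wh{K^G_p(X)}_{I_G} \xrightarrow{\ \simeq\ }
\varprojlim_n K_p(X \times^G U_n) \xleftarrow{\ \simeq\ } K_p(X_G).
\]
\end{thm}

We deduce it from a statement about inverse systems, for which $X$ need not be
quasi-projective.

\begin{thm}\label{thm:Pro}
Let $G$, $T$ and $(U_n)$ be as above, and let $X$ be a smooth $G$-scheme which
is proper or $T$-filtrable. For every $p \ge 0$, pull-back induces an
isomorphism of pro-$R(G)$-modules
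\[
\{K^G_p(X)/I_G^n K^G_p(X)\}_n \xrightarrow{\ \simeq\ }
\{K^G_p(X \times U_n)\}_n .
\]
\end{thm}

The idea is already visible for $G = \G_m$ and $X$ projective. Put
$W = X \times (\A^n \setminus \{0\})$. The localization sequence shows that
$K^G_p(X)/(1-t)^n$ injects into $K^G_p(W)$, so the only question is whether
every class on $W$ extends to $X \times \A^n$. Every such class is pulled back
from the quotient $W/G$, and \emph{this quotient is projective}. The closure of
the graph of $W \to W/G$ is therefore proper over $X \times \A^n$. We pull the
class back to this closure and push it forward to get the extension.

This observation replaces the theorem of Bia{\l}ynicki-Birula and Hesselink,
the decomposition theorems of \cite[\S\S~5, 6]{Krishna} and the computation for
trivial actions. In addition, we compare gadgets by a Mayer--Vietoris argument
instead of the compactness argument in the stable motivic category of
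\cite[\S~4]{Krishna}. Motivic homotopy theory then enters only through the
definition of $K_p(X_G)$ and its Milnor sequence.

The individual tools are not new. Closures of graphs were used by Karpenko
\cite{Karpenko}, following Rost, to split the localization sequences of
relative cellular spaces. Krishna \cite[\S~5]{Krishna} uses them in this way
for the projections of the Bia{\l}ynicki-Birula cells. Our point is that one
can apply them to the quotient map instead, and then no cells are needed. This
is a geometric form of the method of Merkurjev and Panin \cite{Merkurjev, MP},
who obtain results in all degrees by lifting the class of a diagonal in $K_0$.
The case $n = 1$ of Proposition~\ref{prop:Torus} is due to Merkurjev
\cite{Merkurjev} for projective $X$, and to Vezzosi and Vistoli
\cite[\S~5]{VV} for proper $X$ over a perfect field. Comparing two gadgets
through their product, and contracting them by linear homotopies, are standard
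devices (see \cite{Totaro} and \cite[\S~4.2]{MV}). The passage from $G$ to $T$
follows \cite{AS, KN, Krishna, Th88}.

\subsection{An outline of the paper}
In \S~\ref{section:Review}, we list the results that we quote. In
\S~\ref{section:Borel}, we show that for a torus, the inverse system of
$K$-groups does not depend on the gadget. In \S~\ref{section:Torus}, we compute
this system for one particular gadget. The two theorems are deduced in
\S~\ref{section:Main}. No result of \cite{Krishna} is used.

\section{Review of equivariant $K$-theory}\label{section:Review}
This section fixes the terminology and collects the standard facts on which the
proof rests.

\subsection{Notations and conventions}\label{subsection:Note}
All schemes are separated and of finite type over $k$. Throughout, $G$ is a
connected reductive group with a split maximal torus $T = \G_m^r$. We write
$t_1, \dots, t_r$ for the coordinate characters of $T$, so that
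$R(T) = \Z[t_1^{\pm 1}, \dots, t_r^{\pm 1}]$ and
$I_T = (1-t_1, \dots, 1-t_r)$.

We call a $T$-scheme $X$ \emph{$T$-filtrable} if it has a finite filtration by
invariant closed subschemes
\begin{equation}\label{eqn:Filt}
\emptyset = X_{-1} \subset X_0 \subset \dots \subset X_e = X
\end{equation}
in which each $W_m = X_m \setminus X_{m-1}$ is an equivariant vector bundle
over a smooth projective $T$-scheme $Z_m$. The definition in
\cite[\S~5.2]{Krishna} also asks that the $Z_m$ be the components of $X^T$. We
do not need this.

\subsection{Pro-modules}\label{subsection:Pro}
We regard an inverse system $\{M_n\}_{n \ge 1}$ of modules as a pro-module, and
a module as a constant system. Pro-modules form an abelian category, in which
the kernel and cokernel of a levelwise map are computed levelwise. The object
$\{M_n\}$ is zero if and only if for each $m$, the map $M_n \to M_m$ vanishes
for some $n \ge m$ (see \cite[Appendix]{AM}). An isomorphism of pro-modules
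induces isomorphisms on $\varprojlim$ and $\varprojlim^1$
\cite[Chapter~III, \S~2]{BK}, and $\varprojlim^1$ vanishes on a system of
surjections.

\subsection{Basic properties}
For a linear algebraic group $H$ and an $H$-scheme $S$, let $K^H_p(S)$ and
$G^H_p(S)$ be the $K$-groups of equivariant vector bundles and of equivariant
coherent sheaves. They are $R(H)$-modules. All morphisms and subschemes in the
following list are equivariant.

\begin{enumerate}
\item[(K1)] \emph{Functoriality} (\cite[\S~1]{Th86}, \cite[\S\S~1, 5]{Th87}).
The groups $K^H_p$ have pull-backs for all morphisms. The groups $G^H_p$ have
flat pull-backs and proper push-forwards, which satisfy base change. The map
$K^H_p(S) \to G^H_p(S)$ commutes with flat pull-back and is bijective if $S$ is
smooth. All these maps are $R(H)$-linear.

\item[(K2)] \emph{Localization} (\cite[Theorem~2.7]{Th87}).
For $Z \subset S$ closed, there is a long exact sequence
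\[
\cdots \to G^H_p(Z) \to G^H_p(S) \to G^H_p(S \setminus Z) \to
G^H_{p-1}(Z) \to \cdots,
\]
natural for flat pull-back. Hence a cover by two open subsets has a
Mayer--Vietoris sequence, with the same naturality.

\item[(K3)] \emph{Homotopy invariance} (\cite[Theorem~4.1]{Th87}).
Pull-back to a vector bundle is bijective on $G^H_p$. If $S$ is smooth and $V$
is a representation, then push-forward along the zero section of $S \times V$
is thereby identified with multiplication by $\sum_j (-1)^j[\wedge^j V^\vee]$
on $K^H_p(S)$. This follows from the Koszul resolution (see also
\cite[Theorem~2.1]{VV}).

\item[(K4)] \emph{Descent.}
If $N \subset H$ is a closed normal subgroup and $S \to S/N$ is an $N$-torsor,
then $K^{H/N}_p(S/N) \to K^H_p(S)$ is bijective. Indeed, the two categories of
vector bundles are equivalent by faithfully flat descent.

\item[(K5)] \emph{Restriction to the torus} (\cite[Theorem~1.13]{Th88}).
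For a $G$-scheme $S$, the restriction $G^G_p(S) \to G^T_p(S)$ has the left
inverse
\[
G^T_p(S) \simeq G^G_p(S \times G/B) \xrightarrow{\ \mathrm{pr}_*\ } G^G_p(S),
\]
where $B \supset T$ is a Borel subgroup. By (K1), this left inverse is
$R(G)$-linear and commutes with flat pull-back in $S$.
\end{enumerate}

\section{$K$-theory of Borel spaces}\label{section:Borel}
Here we recall the Borel construction and show that any two gadgets for $T$
give the same pro-module.

\subsection{Gadgets}
\begin{defn}\label{defn:Gadget}
A \emph{gadget} for a linear algebraic group $H$ consists of a representation
$V$ and non-empty invariant open subsets $U_n \subset V^n$, $n \ge 1$, such
that
\begin{enumerate}
\item $U_{n+1}$ contains $U_n \times V$ and $V \times U_n$;
\item $U_n$ is an $H$-torsor over a quasi-projective scheme $U_n/H$.
\end{enumerate}
We embed $U_n$ in $U_{n+1}$ by $v \mapsto (v,0)$.
\end{defn}

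These are the admissible gadgets of \cite[\S~3.1]{Krishna}, without the
conditions on codimension. A gadget for $G$ is also a gadget for $T$: since
$G/T$ is affine, the quotient $U_n/T$ exists by descent and is affine over
$U_n/G$.

Let $X$ be a smooth $H$-scheme. By (K3), the transition map of the system
$\{K^H_p(X \times U_n)\}$ is given by two flat pull-backs
\begin{equation}\label{eqn:Transition}
K^H_p(X \times U_{n+1}) \to K^H_p(X \times U_n \times V)
\xleftarrow{\ \simeq\ } K^H_p(X \times U_n).
\end{equation}
So the transition maps commute with the Mayer--Vietoris sequences of (K2) and
with the left inverse of (K5).

If $X$ is also quasi-projective, then $X \times^H U_n = (X \times U_n)/H$ is a
smooth scheme \cite[Proposition~23]{EG98}, and
$K_p(X \times^H U_n) = K^H_p(X \times U_n)$ by (K4). The motivic space $X_H$ is
the colimit of these schemes, and $K_p(X_H)$ is defined by means of the
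spectrum representing algebraic $K$-theory \cite[\S~6.2]{Voevodsky}. The
colimit is taken along monomorphisms, so there is a Milnor exact sequence
\cite[Proposition~7.3.2]{Hovey}
\begin{equation}\label{eqn:Milnor}
0 \to {\varprojlim_n}^1 K^H_{p+1}(X \times U_n) \to K_p(X_H) \to
\varprojlim_n K^H_p(X \times U_n) \to 0.
\end{equation}

\subsection{Change of gadget}
Call a $T$-scheme a \emph{product} if it is isomorphic to $T \times Y_0$, with
$T$ acting by translation on the first factor only. An invariant open subset of
a product is a product. So is $X \times T \times Y_0$ with the diagonal action,
for any $T$-scheme $X$, by means of $(x,t,y) \mapsto (t,t^{-1}x,y)$.

\begin{lem}\label{lem:Free}
Let $(U_n)$ be a gadget for $T$ and let $Y$ be a smooth $T$-scheme covered by
invariant open subsets which are products. Then
$K^T_p(Y) \to \{K^T_p(Y \times U_n)\}$ is an isomorphism of pro-modules for
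all $p \ge 0$.
\end{lem}
\begin{proof}
Choose a finite cover by products. By induction on its size, the
Mayer--Vietoris sequence and the five lemma for pro-modules, we may assume that
$Y = T \times Y_0$. By (K4), the maps in question are then the non-equivariant
pull-backs
\[
\alpha_n \colon K_p(Y_0) \to K_p(Y_0 \times U_n).
\]
We claim that $\Ker(\alpha_n) = 0$ and that the map
$\Coker(\alpha_{n+1}) \to \Coker(\alpha_n)$ is zero.

Suppose first that $U_1$ has a rational point $u$. Then $U_n$ has one too, so
$\alpha_n$ is injective. By Definition~\ref{defn:Gadget}(1), $U_{n+1}$ contains
$U_n \times V$ and $V^n \times U_1$. Hence
\[
(v,\lambda) \mapsto (v,\lambda u) \quad \text{and} \quad
(v,\lambda) \mapsto (\lambda v,u)
\]
are morphisms $U_n \times \A^1 \to U_{n+1}$. These two homotopies join the
embedding $U_n \inj U_{n+1}$ to the constant map with value $(0,u)$. By (K3),
the map $K_p(Y_0 \times U_{n+1}) \to K_p(Y_0 \times U_n)$ thus factors through
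$\alpha_n$. This proves the claim in this case.

If $U_1$ has no rational point, then $k$ is finite, and $U_1$ has a point over
the extension of degree $d$ for every large $d$. The claim holds over that
extension. Extension of scalars and transfer commute with pull-backs, and their
composite is multiplication by $d$. So $\Ker(\alpha_n)$ and the map of
cokernels are killed by $d$. They are likewise killed by $d+1$, and hence they
vanish.
\end{proof}

\begin{prop}\label{prop:Change}
Let $(U_n)$ and $(U'_n)$ be gadgets for $T$ and let $X$ be a smooth $T$-scheme.
The projections induce isomorphisms of pro-$R(T)$-modules
\[
\{K^T_p(X \times U_n)\} \xrightarrow{\ \simeq\ }
\{K^T_p(X \times U_n \times U'_n)\} \xleftarrow{\ \simeq\ }
\{K^T_p(X \times U'_n)\},
\]
which commute with the pull-back maps from $K^T_p(X)$.
\end{prop}
\begin{proof}
The last assertion is clear, and by symmetry it suffices to treat the first
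arrow. Let $C_{m,n}$ be the kernel, or the cokernel, of
$K^T_p(X \times U_m) \to K^T_p(X \times U_m \times U'_n)$. Torsors under a
split torus are Zariski locally trivial, so Lemma~\ref{lem:Free} applies to
$Y = X \times U_m$. For each $m$, it gives $n \ge m$ such that
$C_{m,n} \to C_{m,m}$ is zero. The map $C_{n,n} \to C_{m,m}$ factors through
this one. Hence the pro-module $\{C_{n,n}\}$ is zero.
\end{proof}

\section{$K$-theory of Borel spaces for a torus}\label{section:Torus}
This section contains the main step. Let
\[
E_n = (\A^n \setminus \{0\})^r \quad \text{and} \quad
J_n = \big((1-t_1)^n, \dots, (1-t_r)^n\big) \subset R(T),
\]
where $T$ scales the $s$-th copy of $\A^n$ by $t_s$. Thus $E_n$ is the space of
$r \times n$ matrices with no zero row. It is a gadget for $T$, with
$V = \A^r$ and $E_n/T = (\P^{n-1})^r$.

\subsection{Extension of classes}
\begin{lem}\label{lem:Graph}
Let $S$ be a $T$-scheme, $W \subset S$ a smooth invariant open subset and
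$f \colon W \to P$ an equivariant morphism to a proper $T$-scheme. For every
$a \in K^T_p(P)$, the class $f^*a \in K^T_p(W) = G^T_p(W)$ is the restriction
of a class in $G^T_p(S)$.
\end{lem}
\begin{proof}
Let $\Gamma \subset S \times P$ be the closure of the graph of $f$, with its
reduced structure. It is $T$-invariant. Let $\pi \colon \Gamma \to S$ and
$q \colon \Gamma \to P$ be the projections. The map $\pi$ is proper because $P$
is proper. The graph is closed in $W \times P$, so $\pi^{-1}(W) \to W$ is an
isomorphism, under which $q$ corresponds to $f$. Let $b \in G^T_p(\Gamma)$ be
the image of $q^*a \in K^T_p(\Gamma)$. By base change along $W \inj S$, the
class $\pi_*b$ restricts to $f^*a$.
\end{proof}

Fix $n \ge 1$. For $0 \le s \le r$, let $F_s = (\A^n \setminus \{0\})^s$ be the
product of the first $s$ factors of $E_n$.

\begin{lem}\label{lem:Onto}
Let $X$ be a smooth $T$-scheme which is proper or $T$-filtrable. Then
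$K^T_p(X) \to K^T_p(X \times F_s)$ is surjective for all $p \ge 0$.
\end{lem}
\begin{proof}
Write $F = F_s$ and $A = (\A^n)^s$. By (K3), we must show that every class on
$X \times F$ extends to $X \times A$.

Let $N \subset T$ be the product of the first $s$ factors. Then
$F \to (\P^{n-1})^s$ is a Zariski locally trivial $N$-torsor. So for a proper
$T$-scheme $Z$, the quotient $P_Z = (Z \times F)/N$ exists and is a Zariski
locally trivial bundle over $(\P^{n-1})^s$ with fiber $Z$. In particular, $P_Z$
is a proper $T$-scheme. By (K4), the composite
\begin{equation}\label{eqn:Descent}
K^{T/N}_p(P_Z) \to K^T_p(P_Z) \to K^T_p(Z \times F)
\end{equation}
is bijective, so its second arrow is surjective. If $X$ is proper, we take
$Z = X$ and apply Lemma~\ref{lem:Graph} to $S = X \times A$ and the quotient
map $X \times F \to P_X$. This finishes the proper case.

Suppose now that $X$ has a filtration \eqref{eqn:Filt}. We show by induction on
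$m \ge -1$ that every $c \in G^T_p(X_m \times F)$ extends to $X_m \times A$.
There is nothing to prove for $m = -1$. For $m \ge 0$, (K3) and
\eqref{eqn:Descent} show that $c|_{W_m \times F}$ is a pull-back along
\[
W_m \times F \to Z_m \times F \to P_{Z_m}.
\]
By Lemma~\ref{lem:Graph}, some $b \in G^T_p(X_m \times A)$ agrees with $c$ on
$W_m \times F$. By (K2), we have $c - b|_{X_m \times F} = \iota_*c'$ for some
$c' \in G^T_p(X_{m-1} \times F)$, where $\iota$ is induced by
$X_{m-1} \inj X_m$. By induction, $c'$ extends to a class $b'$ on
$X_{m-1} \times A$. Then $b + \iota_*b'$ extends $c$.
\end{proof}

\subsection{The finite stages of the Borel construction}
\begin{prop}\label{prop:Torus}
Let $X$ be a smooth $T$-scheme which is proper or $T$-filtrable. For all
$n \ge 1$ and $p \ge 0$, pull-back gives an exact sequence
\[
0 \to J_n K^T_p(X) \to K^T_p(X) \to K^T_p(X \times E_n) \to 0.
\]
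\end{prop}
\begin{proof}
Put $M_s = K^T_p(X \times F_s)$. For $s \ge 1$, the scheme $X \times F_s$ is
the complement of the zero section in $X \times F_{s-1} \times \A^n$. So (K2)
and (K3) give an exact sequence
\[
M_{s-1} \xrightarrow{\ (1-t_s^{-1})^n\ } M_{s-1} \to M_s .
\]
The last arrow is surjective, because $M_0 \to M_s$ is surjective by
Lemma~\ref{lem:Onto}. As $t_s$ is a unit, we get
$M_s = M_{s-1}/(1-t_s)^n M_{s-1}$. Taking $s = 1, \dots, r$ in turn gives
$M_r = M_0/J_n M_0$.
\end{proof}

\section{The completion theorem}\label{section:Main}
It remains to pass from $T$ to $G$. The following fact is well known (see
\cite[Corollary~6.1]{EG00}), and we include its short proof.

\begin{lem}\label{lem:Ideals}
The chains of ideals $(J_n)$ and $(I_G^n R(T))$ both define the $I_T$-adic
topology on $R(T)$.
\end{lem}
\begin{proof}
We have $I_T^{rn+1} \subset J_n \subset I_T^n$ and $I_G R(T) \subset I_T$. It
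remains to find a power of $I_T$ inside $I_G R(T)$. Choose a closed embedding
$G \inj GL(L)$ and let $\chi_1, \dots, \chi_d$ be the weights of $T$ on $L$,
with multiplicity. They generate the character group of $T$, so the elements
$\chi_i - 1$ generate $I_T$. Since $[\wedge^j L] - \binom{d}{j} \in I_G$, we
have in $R(T)[x]$ the congruence
\[
\prod_{i=1}^d (x - \chi_i) = \sum_{j=0}^d (-1)^j [\wedge^j L]\, x^{d-j}
\equiv (x-1)^d \pmod{I_G R(T)}.
\]
Putting $x = \chi_i$ gives $(\chi_i - 1)^d \in I_G R(T)$. Hence
$I_T^{d^2} \subset I_G R(T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Pro}]
For $H = T$ and for $H = G$, consider the sequence of pro-$R(G)$-modules
\begin{equation}\label{eqn:Main}
0 \to \{I_G^n K^H_p(X)\} \to K^H_p(X) \to \{K^H_p(X \times U_n)\} \to 0.
\end{equation}
The theorem asserts that it is exact for $H = G$.

By Lemma~\ref{lem:Ideals}, the systems $\{I_G^n K^T_p(X)\}$ and
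$\{J_n K^T_p(X)\}$ define the same subobject of $K^T_p(X)$. By
Proposition~\ref{prop:Change}, the systems $\{K^T_p(X \times U_n)\}$ and
$\{K^T_p(X \times E_n)\}$ are isomorphic, compatibly with the maps from
$K^T_p(X)$. So \eqref{eqn:Main} is exact for $H = T$ by
Proposition~\ref{prop:Torus}.

The restriction from $G$ to $T$ and its left inverse (K5) are $R(G)$-linear.
They commute with pull-back along $X \times U_n \to X$ and with the transition
maps \eqref{eqn:Transition}. Hence the sequence \eqref{eqn:Main} for $G$ is a
retract of the sequence for $T$, and so it is exact.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Applying $\varprojlim$ to Theorem~\ref{thm:Pro} gives the first isomorphism.
The system $\{K^G_{p+1}(X)/I_G^n K^G_{p+1}(X)\}$ consists of surjections, so
Theorem~\ref{thm:Pro} in degree $p+1$ gives
$\varprojlim^1 K^G_{p+1}(X \times U_n) = 0$. The second isomorphism now follows
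from \eqref{eqn:Milnor}.
\end{proof}

\begin{remk}\label{remk:Linear}
Applying \eqref{eqn:Main} to $1 \in K^G_0(X)$, we see that each ring
$K^G_*(X \times U_n)$ is killed by a power of $I_G$. So the middle term in
Theorem~\ref{thm:Main} is a module over the $I_G$-adic completion $\wh{R(G)}$,
and the first isomorphism is $\wh{R(G)}$-linear. As in \cite{Krishna}, the
second isomorphism transports this module structure to $K_p(X_G)$.
\end{remk}

\end{document}
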